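# Gravitational observables as global limits of canonical maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** The invariants defined by intrinsic coordinates in a generally covariant theory were shown by Pons, Salisbury and Sundermeyer to be limits of canonical transformations. That result is local and formal, and their family of transformations can break down at a finite value of its parameter. We prove a global version for general relativity on any closed orientable three-manifold Σ, with four matter scalars as coordinates. The fields are smooth, with no assumption of symmetry, smallness or analyticity. We construct a one-parameter family of canonical maps, defined around the whole constraint surface on which these coordinates apply, that converges exponentially to all the invariants, lapse and shift included. The convergence can be made uniform on compact sets if and only if the identity component of Diff(Σ) is contractible. For prime Σ this means that the fundamental group is infinite and has trivial center.

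---

An observable in general relativity must take the same value on all configurations that describe the same spacetime. Intrinsic coordinates provide such quantities: one moves a configuration along its gauge orbit until four chosen scalars coincide with the coordinates, and then reads off the fields. This operation collapses each orbit to a point, so it is not canonical. It is nevertheless claimed to be a limit of canonical maps. The existing argument for this claim works near the gauge-fixed configuration and assumes that certain series converge. It leaves open whether the approximating maps exist for smooth gravitational fields, and whether they can reach the whole orbit.

Series for the invariants were obtained by Dittrich [1] and Thiemann [2], who related their Poisson brackets to Dirac brackets. Pons, Salisbury and Sundermeyer [3,4] included the lapse and shift and discovered the representation as a limit. They state that their results are local, and that convergence is expected near the gauge-fixed point [4]. Scalar reference fields were studied by Kuchař and Torre [5], Dittrich [1], and Giesel and Vetter [6]. The splitting of phase space into embeddings, their momenta and observables is due to Kuchař and was developed by Hájíček and Kijowski [7]. That topology can obstruct global constructions in gauge theory is familiar from Singer's work [8].

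Here we settle both questions for gravity coupled to four reference scalars. We first obtain the splitting globally for this model. We then show that the family of [3,4] is not global, state what is true instead, and construct a new family. The lapse plays an essential part in the construction: it temporarily stores a copy of the spatial intrinsic coordinates, which allows us to reset them by an invertible map. Finally we determine which prime three-manifolds allow uniform convergence.

Let Σ be a closed connected orientable three-manifold with a fixed Riemannian metric γ. Give ℝ×Σ coordinates (τ,y) and the metric ĝ = dτ²+γ. The reference fields X=(T,Y) take values in ℝ×Σ, and the action is

$$S=\int\sqrt{-g}\,\Big(R-2\lambda-\tfrac12 g^{\mu\nu}\hat g_{AB}\,\partial_\mu X^A\partial_\nu X^B\Big).\tag{1}$$

On a flat torus these are four massless scalars, three of them angles. We impose the intrinsic gauge $X^\mu=x^\mu$ at a fixed time, which a shift of T sets to zero. The canonical pairs are the ADM variables (q,p), the matter variables (X,P), and $(\ell,\pi_\ell)$, $(N^a,\pi_a)$, where ℓ = log N. The symplectic form is

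$$\Omega=\delta\int_\Sigma\big(p\,\delta q+P\,\delta X+\pi_\ell\,\delta\ell+\pi_a\,\delta N^a\big).$$

All fields carry the $C^\infty$ topology, and smoothness of maps is meant in the Fréchet sense. In this sense composition and inversion of diffeomorphisms are smooth [9]. The constraints are $\pi_\ell=\pi_a=0$ and

$$\mathcal H_0^{\rm gr}+\frac{|P|^2_{\hat g}}{2\sqrt q}+\frac{\sqrt q}{2}\,q^{ab}\hat g(\partial_aX,\partial_bX)=0,\qquad \mathcal H_a^{\rm gr}+P\cdot\partial_aX=0,\tag{2}$$

where $\mathcal H^{\rm gr}_\mu$ are the vacuum constraints.

We take Y in the identity component D of Diff(Σ). Then X embeds Σ as the graph of $u=T\circ Y^{-1}$. The second equation in (2) fixes the part of P tangent to this graph. The first then fixes $P_\perp^2$, where $P_\perp$ is the component along the ĝ-unit conormal proportional to dτ−du. The normal derivative of X is $\hat g^{-1}P/\sqrt q$, so X is a spacetime coordinate system along the slice exactly when $P_\perp\neq0$. Let 𝒰 be the open set of (q,p,X) on which the solution for $P_\perp^2$ is positive. On the branch $P_\perp>0$ the constraints (2) become

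$$\Pi:=P+h(q,p,X)=0,\tag{3}$$

where h is a nonlinear differential operator.

In intrinsic coordinates the field equations read

$$R_{\mu\nu}=\lambda g_{\mu\nu}+\tfrac12\hat g_{\mu\nu},\qquad g^{\mu\nu}\big(\Gamma^\alpha_{\mu\nu}-\hat\Gamma^\alpha_{\mu\nu}\big)=0.\tag{4}$$

The second equation is the wave gauge relative to ĝ, and it turns the first into a quasilinear wave equation for g. A point of 𝒰 supplies Cauchy data on the graph of u. Indeed, q and the unit normal $-\hat g^{-1}h/\sqrt q$ determine g there, while p and the gauge condition determine its first derivatives. We use the following standard facts about this problem [10].

- A smooth solution exists near the graph, and the gauge condition propagates.
- The solution is unique on any slab I×Σ that contains the graph and on which dτ is timelike.
- If it exists on such a slab, then nearby data on nearby graphs give solutions on any given compact subslab. These depend smoothly on the data and on the graph.

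The last statement is Cauchy stability, applied to the equation and to its derivatives with respect to the data.

Let ℛ be the open set of z=(q,p) for which (q,p,(0,id)) lies in 𝒰. It is not empty, as one sees by taking q=γ and $p=k\sqrt\gamma\,\gamma^{-1}$ with k large. For z∈ℛ let $g_z$ be the solution of (4) on the largest open slab $I_z\times\Sigma$ about τ=0 on which dτ is timelike. The set

$$\mathcal V=\{(z,u):\ u(\Sigma)\subset I_z,\ \text{the graph of } u \text{ is spacelike for } g_z\}$$

is open by Cauchy stability. For (z,u)∈𝒱 the covectors dτ and dτ−du lie in the same time cone along the graph, because they agree at a critical point of u and Σ is connected.

Let E(z,u,Y) be the data (q,p,X) that $g_z$ induces on the embedding X=(u∘Y,Y). They satisfy (2) with $P_\perp>0$, so they lie in 𝒰. By uniqueness E is injective. Evolving nearby points of 𝒰 back to τ=0 shows that its image is open and its inverse is smooth.

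Our phase space 𝒫 is the open set on which (q,p,X) lies in this image, all other variables being arbitrary. Its constraint surface 𝒞 is given by $\Pi=\pi_\ell=\pi_a=0$. Thus 𝒞 contains all Cauchy data with Y∈D from which the intrinsic coordinates extend over a slab containing τ=0, with dτ timelike.

We claim that on all of 𝒫, off shell as well as on shell,

$$\Omega=\Omega_{\mathcal R}+\delta\int_\Sigma\big(\Pi_u\,\delta u+\Pi_Y\,\delta Y+\pi_\ell\,\delta\ell+\pi_a\,\delta N^a\big),\tag{5}$$

where $\Omega_{\mathcal R}$ is the canonical form in the variables z. To see this, write

$$p\,\delta q+P\,\delta X=(p\,\delta q-h\,\delta X)+\Pi\,\delta X.$$

The bracketed term gives the symplectic form restricted to the constraint surface, which we pull back by E. Variations of (u,Y) at fixed z move the slice within one solution. They are generated by the constraints and are therefore null directions. On variations of z at fixed (u,Y), conservation of the symplectic current [11] lets us evaluate the form at τ=0, where it equals $\Omega_{\mathcal R}$. Finally, the substitution T=u∘Y rewrites ∫Π δX as $\int(\Pi_u\delta u+\Pi_Y\delta Y)$, with new momenta that are again smooth densities. This proves (5).

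The gauge orbits in 𝒞 are the sets of constant z. Their connectedness will follow from the construction below. The lapse and shift in the intrinsic gauge follow from the equation $\dot X=N\hat g^{-1}P/\sqrt q+N^a\partial_aX$, and are

$$N=\sqrt q/P_T,\qquad N^a=-\gamma^{ab}P_b/P_T.\tag{6}$$

Let r: 𝒞→𝒞 send a point to the point with the same z, with u=0 and Y=id, and with lapse and shift (6). The invariant associated with any functional Φ is

$$\mathcal I_\Phi=\Phi\circ r.$$

It depends only on z. Since $\Omega_{\mathcal R}$ is also the form induced on the gauge slice, (5) reproduces the known relation $\{\mathcal I_\Phi,\mathcal I_\Psi\}=\mathcal I_{\{\Phi,\Psi\}^*}$ [1–4] whenever the brackets are defined.

The family of [3,4] acts on shell by $X\mapsto x+e^{-\Lambda}(X-x)$. Take T=0, and take Y∈D supported in a coordinate ball, fixing a point $x_0$ with $dY(x_0)={\rm diag}(-1,-2,1)$. The transformed derivative is

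$${\rm diag}(1-2e^{-\Lambda},\,1-3e^{-\Lambda},\,1),$$

which is singular at Λ = log 2. There the matrix $\{X^\mu,\mathcal H_\nu\}$, whose inverse enters the generator, is not invertible. So that family fails on every Σ.

We call a family $K^\Lambda$, Λ≥0, *admissible* if it has the following properties.

- It is smooth on an open neighborhood of [0,∞)×𝒞 in [0,∞)×𝒫, and $K^0$ is the identity.
- Each $K^\Lambda$ is a canonical diffeomorphism between open subsets of 𝒫.
- Each $K^\Lambda$ moves every point of 𝒞 within its gauge orbit.

Our results are the following three statements.

**(A)** *For every Σ there is an admissible family such that, at every m∈𝒞 and in every $C^k$ norm of the fields,*

$$K^\Lambda(m)=r(m)+O(e^{-\Lambda}).\tag{7}$$

*The same estimate holds for the derivatives of every order along 𝒞. In particular $\Phi\circ K^\Lambda\to\mathcal I_\Phi$ on all of 𝒞 for every smooth functional Φ.*

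**(B)** *If D is contractible, the family can be chosen so that these estimates are uniform on compact sets.*

**(C)** *If D is not contractible, no continuous family of maps 𝒞→𝒫 that starts at the inclusion converges to r uniformly on compact sets, whether or not the maps are canonical.*

Unlike the family of [3,4], ours is not a one-parameter group: its generators depend on Λ. Statements (A) and (B) rely on (5), and we do not claim them for curvature scalars in vacuum. The proof of (C) applies to any choice of scalars with Y∈D, and we give it first.

Suppose that such a family exists, and let $j:S^k\to D$ be continuous. Fix z, and consider the sphere in 𝒞 with u=0, Y=j, ℓ=0 and $N^a=0$. The Y-component of its image under the family is a homotopy of j in D that converges uniformly to the constant id. For large Λ it lies in a contractible neighborhood of id, so j is null-homotopic. Hence all homotopy groups of D vanish. A metrizable Fréchet manifold with this property is contractible [12]. This proves (C).

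For (A) and (B) we need canonical maps that act on smooth fields without losing derivatives. One source of them is (5). Call a diffeomorphism between open sets of the variables $(u,Y,\ell,N^a)$ *regular* if the transposes of its derivative and of the inverse derivative act smoothly on smooth densities. Its cotangent lift, with z held fixed, is then canonical and preserves the vanishing of the momenta.

We also need cutoff functions with good Hamiltonian flows. Expanding in eigenfunctions of a Laplacian of γ and using Weyl's law, we identify a space of smooth tensor fields with a space of rapidly decreasing sequences $\zeta=(\zeta_k)$. The norms $\|\zeta\|_j^2=\sum_k k^{2j}|\zeta_k|^2$ define its topology. Call a function *simple* if it is locally a smooth function of finitely many $\zeta_k$ and finitely many $\|\zeta\|_j^2$. The gradient of a simple function is again a rapidly decreasing sequence, depending smoothly on ζ.

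*Every open cover of an open set has a subordinate locally finite partition of unity by simple functions.* The usual Hilbert space argument [13] applies. Balls in the norms $\|\cdot\|_j$ centered at finite sequences form a basis of the topology, and the squared distance to such a center is simple. Choose countably many balls that cover the set, such that each closed doubled ball lies in a member of the cover. Let $\varphi_i$ be a simple function with values in [0,1], equal to 1 on the i-th ball and to 0 outside its double. Then $t_i=\varphi_i\prod_{l<i}(1-\varphi_l)$ is the required partition. In particular, every locally bounded function is dominated by a simple one.

Let c be the first mode of ℓ, with momentum $\pi_c$. Write $\zeta_k=(q_k,p_k,u_k)$ for the modes of (z,u), with $\Omega_{\mathcal R}=\sum\delta p_k\wedge\delta q_k$.

*If μ is simple on 𝒱, the Hamiltonian $\pi_c\,\mu(z,u)$ has a unique smooth local flow.* Near a given point we can write

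$$\mu=\varphi(\zeta_1,\dots,\zeta_n,Q_0,\dots,Q_j),\qquad Q_i=\sum_{k>n}k^{2i}|\zeta_k|^2 .$$

The variables u and $\pi_c$ are constant. For k>n, the pair $(q_k,p_k)$ rotates with angular velocity $2\pi_c\sum_i k^{2i}\partial\varphi/\partial Q_i$. Hence the $Q_i$ are conserved, and the first n modes obey an ordinary differential equation in finite dimensions. The rotation angles are polynomials in k with smoothly varying coefficients, so the rotations act smoothly on rapidly decreasing sequences. The variables c and $\Pi_u$ follow by quadrature.

At $\pi_c=0$ this flow is just $c\mapsto c+s\mu$. It is therefore defined for 0≤s≤1 on a neighborhood of 𝒞, and it is canonical because it is Hamiltonian.

We now build the family in three stages, which treat time, space, and the lapse and shift. Successive deformations are joined with parameters that are stationary near the junctions, so that the result is smooth.

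The first stage addresses the fact that a multiple κu, 0<κ<1, of a spacelike graph need not be spacelike. We instead flatten the graph from its top and bottom. Let σ be smooth and nonincreasing, equal to 1 on (−∞,0] and to 0 on [1,∞). For c>1 and 0≤s≤1, define a diffeomorphism $f=f_{s,c}$ of ℝ by

$$f(0)=0,\qquad f'(\tau)=\frac1c+\Big(1-\frac1c\Big)\,\sigma\big(c(\tau^2-a)\big),\qquad a=(1-s)c^2-s.\tag{8}$$

Then $f_{0,c}$ is the identity on [−c,c], and $f_{1,c}(\tau)=\tau/c$.

*For all sufficiently large c, locally uniformly in (z,u)∈𝒱, we have*

$$(z,f_{s,c}\circ u)\in\mathcal V\quad\text{and}\quad(z,\kappa u/c)\in\mathcal V\qquad\text{for all } s,\kappa\in[0,1].\tag{9}$$

To prove this, choose a compact interval $I_0\subset I_z$ containing 0 and u(Σ) in its interior. The time cone is convex, so dτ−κ du is timelike along the graph of u for 0≤κ≤1. By compactness there is η∈(0,1) such that this covector is timelike at $(\tau,y)\in I_0\times\Sigma$ in each of two cases:

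$$\text{(i)}\ \ 0\le\kappa\le\eta;\qquad\qquad\text{(ii)}\ \ 0\le\kappa\le1\ \text{ and }\ |\tau-u(y)|\le\eta .$$

By Cauchy stability, the same $I_0$ and η serve in a neighborhood of (z,u). Let $c>\eta^{-2}$. Case (i) gives the second assertion of (9).

The graph of f∘u lies in $I_0\times\Sigma$ and has conormal dτ−f′(u)du. Where f′(u(y))=1/c, case (i) applies. Elsewhere $u(y)^2<a+1/c$. Since f′=1 for τ²≤a, at such a point

$$|u(y)-f(u(y))|\le\sqrt{a+1/c}-\sqrt{\max(a,0)}\le c^{-1/2}<\eta,$$

and case (ii) applies. This proves (9).

Choose a simple function μ>1+max|u| on 𝒱 such that (9) holds whenever c>μ(z,u). The first stage consists of three deformations, each with s running from 0 to 1:

1. the lift of $c\mapsto c+s\sqrt{1+c^2}$, after which c>0;
2. the flow of $\pi_c\mu$, after which c>μ(z,u);
3. the lift of $u\mapsto f_{s,c}\circ u$, with the lapse mode c as the parameter in (8).

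The third deformation starts at the identity because c>max|u|. It is regular because it acts pointwise on u and involves only one further real variable. By (9), points of 𝒞 remain in 𝒞 throughout. At the end of this stage their new graph u′ satisfies

$$(z,\kappa u')\in\mathcal V\qquad\text{for } 0\le\kappa\le1.\tag{10}$$

The second stage must bring Y to the identity. Fix an embedding $\iota:\Sigma\to\mathbb R^d$, a tubular neighborhood of constant radius, and its nearest-point projection ρ. Let $W=C^\infty(\Sigma,\mathbb R^d)$, and regard D as a subset of W through ι. We need an approximate way of reading a diffeomorphism off from an arbitrary element of W.

*There is a smooth map $G:[0,\infty)\times W\to D$ with $G_0\equiv{\rm id}$ and with the following two properties. Its derivative in W has a transpose that acts smoothly on smooth densities. For each (Y,w)∈D×W and all sufficiently large Λ,*

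$$G_\Lambda(v)=\rho\circ v\qquad\text{for all } v \text{ in a neighborhood of } Y+e^{-\Lambda}w.\tag{11}$$

*If D is contractible, the threshold for Λ is uniform on compact sets of (Y,w).*

Let 𝒪 be the set of v∈W that take values in the tubular neighborhood and satisfy ρ∘v∈D. It is open in the $C^1$ norm, and it deformation retracts onto D along the segments from v to ρ∘v. Let d(v) be the $C^1$ distance from v to the complement of 𝒪. We first choose sets A⊂B⊂(1,∞)×𝒪, with A closed and B open in ℝ×W, such that the projection B→𝒪 is null-homotopic.

If D is contractible, so is 𝒪, and we take

$$A=\{\Lambda\ge2,\ d(v)\ge1/\Lambda\},\qquad B=(1,\infty)\times\mathcal O .$$

For (Y,w) in a compact set, $(\Lambda,Y+e^{-\Lambda}w)$ lies in the interior of A once Λ exceeds a common threshold.

For general D we adapt a covering device of Milnor and Ostrand [14]. Take a smooth locally finite partition of unity $(\alpha_i)$ on 𝒪, with each support inside a $C^1$ ball contained in 𝒪. Define subsets of (1,∞)×𝒪 by

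$$B=\{\alpha_i(v)\ne2/\Lambda\ \text{for all } i,\ \ \max_i\alpha_i(v)>2/\Lambda\},$$

$$A=\{\Lambda\ge2,\ \ d(v)\ge1/\Lambda,\ \ \alpha_i(v)\notin(1/\Lambda,3/\Lambda)\ \text{for all } i,\ \ \max_i\alpha_i(v)\ge3/\Lambda\}.$$

By local finiteness, B is open and A is closed. Sorting the points of B by the nonempty finite set $\{i:\alpha_i(v)>2/\Lambda\}$ splits B into disjoint open pieces. Each piece projects into a convex ball in 𝒪, and 𝒪 is path connected. The projection is therefore null-homotopic.

Near a given Y only finitely many $\alpha_i$ are nonzero, and

$$\alpha_i(Y+e^{-\Lambda}w)=\alpha_i(Y)+O(e^{-\Lambda}).$$

For large Λ this is less than 1/Λ if $\alpha_i(Y)=0$, and greater than 3/Λ otherwise. So again $(\Lambda,Y+e^{-\Lambda}w)$ eventually lies in the interior of A.

In either case, let $\psi_s:B\to\mathcal O$ be a homotopy with $\psi_0=\iota$ and $\psi_1(\Lambda,v)=v$. Let φ be a continuous function with values in [0,1], supported in B and equal to 1 on an open set B′⊃A. Put $\Theta_0=\psi_\varphi$ on B and $\Theta_0=\iota$ elsewhere. This is a continuous map ℝ×W→𝒪, and it remains to smooth it.

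Cover ℝ×W by B′, by {Λ<1}, and by a neighborhood of each remaining point ξ. Choose that neighborhood disjoint from A∪{Λ≤0}, and so small that on it

$$|\Theta_0-\Theta_0(\xi)|_{C^1}<d(\Theta_0).$$

Let $(t_i)$ be a simple partition of unity subordinate to this cover, with Λ counted as an additional mode. According to the set to which $t_i$ is subordinate, let $V_i$ be v, ι, or the constant $\Theta_0(\xi)$ respectively. Define

$$\Theta(\Lambda,v)=\sum_i t_i(\Lambda,v)\,V_i,\qquad G_\Lambda(v)=\rho\circ\Theta(\Lambda,v).$$

At each point, Θ is a convex combination of elements of the open $C^1$ ball of radius $d(\Theta_0)$ about $\Theta_0$. Hence it lies in 𝒪. It equals v on A and ι at Λ=0, which gives (11) and $G_0={\rm id}$. Locally, its derivative in v is a multiple of the identity plus a finite sum of terms $\langle\nabla t_i,\delta v\rangle V_i$. Both factors in these terms are smooth fields, so the transpose has the required property. This completes the construction of G.

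Matching the k-th elements of orthonormal eigenbases gives an isomorphism $W\to C^\infty(\Sigma)$ whose transpose is its inverse. We use it to regard ℓ as an element w of W. Restart the parameter Λ at zero and put $\epsilon=e^{-\Lambda}$. Let β(Λ) be smooth with values in [0,1], equal to 0 near Λ=0 and to 1 for Λ≥1. Define $F_\Lambda$ by applying, in order,

$$(u,w,N^a)\mapsto\epsilon\,(u,w,N^a),\qquad w\mapsto w+\beta Y,\qquad Y\mapsto Y\circ G_\Lambda(w)^{-1},\qquad w\mapsto\epsilon w.\tag{12}$$

The second map copies Y into the lapse, the third uses the copy to reset Y, and the fourth shrinks the copy away. The idea of an auxiliary register is borrowed from Klee's extension trick and from reversible computation [15].

Each map in (12) is invertible, with an inverse of the same kind. Each is also regular. For the third, with $G=G_\Lambda(w)$,

$$\delta(Y\circ G^{-1})=\big(\delta Y-dY\,(dG)^{-1}\delta G\big)\circ G^{-1},$$

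and its transpose is smooth by a change of variables and the property of G just proved. Thus $F_\Lambda$ has a canonical lift $\hat F_\Lambda$, with $\hat F_0$ the identity. By (10), it keeps the image of 𝒞 under the first stage inside 𝒞 for every Λ.

The last stage restores the values (6). In the original canonical variables put

$$\mathcal J=\int_\Sigma\Big(\pi_\ell\,\log\frac{\sqrt q}{P_T}-\pi_a\,\frac{({\rm pr}_x\,\gamma^{-1}P_Y)^a}{P_T}\Big),$$

where ${\rm pr}_x$ projects $T_{Y(x)}\Sigma\subset\mathbb R^d$ orthogonally onto $T_x\Sigma$. On 𝒞 we have $P_T>0$, because dτ is timelike. The integrand contains no spatial derivatives, so the flow $J^s$ of 𝒥 is a finite-dimensional Hamiltonian flow at each point of Σ.

When $\pi_\ell=\pi_a=0$, this flow only translates ℓ and $N^a$, linearly in s. Since Σ is compact, $J^s$ is a smooth canonical map on a neighborhood of 𝒞 for 0≤s≤1. By (6),

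$$J^1(z,\,u=0,\,Y={\rm id},\,\ell=0,\,N^a=0)=r(m)\tag{13}$$

for every m in the orbit labeled by z.

Our family runs through the first stage, ending at a map $K_1$, and then continues as

$$K^\Lambda=J^{\beta(\Lambda)}\circ\hat F_\Lambda\circ K_1 .\tag{14}$$

Every factor is an injective canonical map between open sets. Every factor is defined at the relevant points of 𝒞 for all parameter values, and there it preserves z and the constraints. The set on which the composition is defined and lies in 𝒫 is open. The family is therefore admissible. Each factor is generated by a functional linear in the first class constraints Π, $\pi_\ell$ and $\pi_a$.

Let $K_1(m)=(z,u',Y,w',N^a)$ for m∈𝒞. These variables are smooth functions of m. By (11) and (12), for large Λ and in a neighborhood of m in 𝒞,

$$K^\Lambda(m)=J^1\Big(z,\ \ \epsilon u',\ \ Y\circ\big(\rho\circ(Y+\epsilon w')\big)^{-1},\ \ \epsilon(Y+\epsilon w'),\ \ \epsilon N^a\Big).\tag{15}$$

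The right side is a smooth function of (ε,m) near ε=0. At ε=0 it equals r(m), by (13). Taylor's theorem in ε now gives (7), together with the estimates for all derivatives along 𝒞. The shift of the parameter caused by the first stage changes only the constants.

If D is contractible, (15) holds on any compact subset of 𝒞 beyond a common value of Λ, and the Taylor remainders are uniform there. This proves (A) and (B).

Known results on three-manifolds make the criterion explicit.

*For prime Σ, the invariants are limits of an admissible family uniformly on compact sets if and only if $\pi_1(\Sigma)$ is infinite and has trivial center.*

By geometrization [16], the following cases are exhaustive.

- If Σ is Haken, D is homotopy equivalent to a torus whose dimension is the rank of the center of the infinite, torsion-free group $\pi_1(\Sigma)$ [17].
- If Σ is hyperbolic, the center is trivial and D is contractible [18].
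- If Σ is $S^1\times S^2$ or a non-Haken aspherical Seifert manifold, it has a circle action whose orbits represent a central element of infinite order. Evaluation at a point shows that this loop is not contractible in D.
- If Σ is spherical, $\pi_1(\Sigma)$ is finite and D is homotopy equivalent to the identity component of the isometry group [17,19]. This is a compact group of positive dimension, so it is not contractible.

Uniform convergence is also impossible when Σ has three or more prime factors, because $\pi_1(D)$ is then infinitely generated [20].

A homogeneous cosmology shows how convergence at every point coexists with this obstruction. Take Σ=T³ with flat γ, and λ=0. For positive constants $P_T$ and $\tau_*$, equations (4) have the solution

$$g=-\frac{a^6}{P_T^2}\,d\tau^2+a^2\,dy^2,\qquad a^{-2}=\frac{\sqrt3}{P_T}\sinh\frac{\tau_*-\tau}{\sqrt3},\qquad \tau<\tau_* .$$

Its gauge orbit contains the noncontractible circle u=0, $Y=x+\theta e_1$, with θ taken modulo 2π. The invariant associated with θ is zero.

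For this single angle, two modes of the lapse suffice as the register. We combine them into a complex number w. For Λ≥2 the analogue of (12) is

$$v=\epsilon w+e^{i\theta},\qquad \theta\mapsto\theta-g_\Lambda(v),\qquad w\mapsto\epsilon v .$$

Here $g_\Lambda$ is a smooth real function on ℂ. It agrees with a branch of arg v on the annulus ½≤|v|≤2, except in the sector

$$\pi+1/\Lambda<\arg v<\pi+2/\Lambda .$$

Every fixed θ, including θ=π, is eventually at angular distance at least 1/Λ from this sector, while arg v−θ is $O(e^{-\Lambda})$. So the transformed angle tends to zero exponentially for every θ. At w=0, however, the map $\theta\mapsto\theta-g_\Lambda(e^{i\theta})$ has degree one for every Λ, and inside the shrinking sector it runs once around the whole circle. Statement (C) shows that no other family can avoid this loss of uniformity on T³. By (B), on a closed hyperbolic manifold it can be avoided altogether.

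---

**References**

[1] B. Dittrich, arXiv:gr-qc/0411013 and arXiv:gr-qc/0507106.

[2] T. Thiemann, Class. Quantum Grav. **23**, 1163 (2006), arXiv:gr-qc/0411031.

[3] J. M. Pons, D. C. Salisbury and K. A. Sundermeyer, *Gravitational observables, intrinsic coordinates, and canonical maps*, Mod. Phys. Lett. A **24**, 725 (2009).

[4] J. M. Pons, D. C. Salisbury and K. A. Sundermeyer, Phys. Rev. D **80**, 084015 (2009), arXiv:0905.4564.

[5] K. V. Kuchař and C. G. Torre, Phys. Rev. D **44**, 3116 (1991).

[6] K. Giesel and A. Vetter, arXiv:1610.07422.

[7] P. Hájíček and J. Kijowski, Phys. Rev. D **61**, 024037 (2000), arXiv:gr-qc/9908051.

[8] I. M. Singer, Commun. Math. Phys. **60**, 7 (1978).

[9] R. S. Hamilton, Bull. Amer. Math. Soc. **7**, 65 (1982).

[10] S. W. Hawking and G. F. R. Ellis, *The Large Scale Structure of Space-Time* (Cambridge, 1973), Ch. 7; Y. Choquet-Bruhat, *General Relativity and the Einstein Equations* (Oxford, 2009); H. Ringström, *The Cauchy Problem in General Relativity* (EMS, 2009).

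[11] J. Lee and R. M. Wald, J. Math. Phys. **31**, 725 (1990).

[12] R. S. Palais, Topology **5**, 1 (1966).

[13] S. Lang, *Fundamentals of Differential Geometry* (Springer, 1999), Ch. II.

[14] J. Milnor and J. Stasheff, *Characteristic Classes* (Princeton, 1974), §5; P. A. Ostrand, Bull. Amer. Math. Soc. **71**, 619 (1965).

[15] V. L. Klee, Trans. Amer. Math. Soc. **78**, 30 (1955); C. H. Bennett, IBM J. Res. Dev. **17**, 525 (1973).

[16] G. Perelman, arXiv:math/0211159 and arXiv:math/0303109; M. Aschenbrenner, S. Friedl and H. Wilton, *3-Manifold Groups* (EMS, 2015).

[17] A. Hatcher, Topology **15**, 343 (1976), and Ann. Math. **117**, 553 (1983); N. V. Ivanov, Zap. Nauchn. Sem. LOMI **66**, 172 (1976).

[18] D. Gabai, J. Differential Geom. **58**, 113 (2001).

[19] R. H. Bamler and B. Kleiner, arXiv:1712.06197 and arXiv:1909.08710.

[20] J. Kalliongis and D. McCullough, Topology Appl. **71**, 227 (1996).
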